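# Ends and solvability of Sasaki groups: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Chen's theorem that the fundamental group of a compact Sasakian manifold has at most one end, and is virtually nilpotent if it is solvable. The only input from complex geometry is the Kähler identities. No orbifolds, fibrations over curves, or theorems about Kähler groups are used.

## 1. Introduction

A *Sasaki group* is the fundamental group of a closed connected Sasakian manifold of dimension $2n+1\ge 3$.

**Theorem A** (Chen [Ch, Theorem 1.4]). *Let $\Gamma$ be a Sasaki group.*

1. *$\Gamma$ has at most one end. In particular, it is not a nontrivial free product.*
2. *If $\Gamma$ is solvable, it has a nilpotent subgroup of finite index.*

### Previous proofs

Chen passes to a quasi-regular Sasakian structure and reduces both statements to Kähler orbifolds. Part (1) then rests on an orbifold version of the theorem of Gromov [Gr] and Arapura–Bressler–Ramachandran [ABR], whose proofs construct a holomorphic map to a curve.

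Part (2) rests on Campana's orbifold extension [Ca] of Delzant's theorem [De] that solvable Kähler groups are virtually nilpotent. Delzant's proof combines:

- Simpson's Lefschetz theorem for holomorphic 1-forms, or alternatively Milnor fibrations and a fibration theorem for foliations with a compact leaf;
- the Bieri–Neumann–Strebel criterion for finite generation;
- Beauville's theorem on Green–Lazarsfeld sets;
- Groves's structure theorem for solvable groups.

See [Py] for a recent account of the Kähler theory. Kasuya [Ka] gave a direct Hodge-theoretic proof of (2), but only for polycyclic groups.

### What is new

The theorem is Chen's. We give a new proof, which uses none of the results above.

For (1), we take Gromov's pluriharmonic function and maximize its conjugate on a level set. This gives a contradiction at once. The observation is elementary and may be known to experts.

The main new point is the proof of (2), which uses infinite-dimensional coefficients. Let $\pi$ be a unitary representation of a group $G$ on a Hilbert space, and let $a:G\to\mathbb R$ be a homomorphism. Write $e^a\pi$ for the representation $g\mapsto e^{a(g)}\pi(g)$. Say that $G$ has **property (F)** if
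$$H^1(G;e^a\pi)=0\qquad\text{for all }\pi\text{ and all }a\neq0.$$
Equivalently, every action of $G$ by affine similarities of a Hilbert space, not all of them isometries, has a fixed point. Real Hilbert spaces are covered by complexifying. Property (F) passes to quotients.

**Proposition 1.** *Let $\Gamma$ be a Sasaki group and $a\ne0$. If $H^1(\Gamma;e^a\pi)\neq0$, then $H^1(\Gamma;e^{ta}\pi)\ne0$ for every real $t\neq0$.*

**Proposition 2.** *Let $G$ be finitely presented with no nonabelian free subgroup, and let $a\neq0$. There is a real $t\ne0$ such that $H^1(G;e^{ta}\pi)=0$ for all $\pi$.*

**Proposition 3.** *A finitely generated solvable group is virtually nilpotent if all its finite-index subgroups have (F).*

**Proof of Theorem A(2).** A finite-index subgroup of $\Gamma$ is again a solvable Sasaki group, so it is finitely presented and has no nonabelian free subgroup. By Propositions 1 and 2 it has (F). Apply Proposition 3. ∎

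Proposition 1 uses Simpson's rescaling of the Higgs field [Si], as Kasuya [Ka] did for rank-one coefficients. Proposition 2 adds a contraction estimate to an argument of Bieri and Strebel [BS]; compare [BNS, Theorem C]. Proposition 3 adapts Margulis's argument on positive harmonic functions on nilpotent groups [Ma].

All three propositions are proved below from standard general results, which are named where they are used. If the Reeb field is deleted throughout, the same text proves Theorem A for Kähler groups. It does not give the finer fibration theorems of [De] and [Ca].

Section 6 is independent of Theorem A. It gives a short proof of the other theorem in Chen's introduction.

## 2. Hodge theory in degree one

Let $M$ be a closed connected Sasakian manifold of dimension $2n+1\geq3$, with universal cover $X$ and fundamental group $\Gamma$. The Reeb field $\xi$ is a unit Killing field, with dual 1-form $\eta$. The local quotients of $M$ by its flow are Kähler, with Kähler form a constant multiple of $d\eta$. The volume form of $M$ is a constant multiple of $\eta\wedge(d\eta)^n$.

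A form is *basic* if it is killed by $\iota_\xi$ and by the Lie derivative $\mathcal L_\xi$. Basic forms are those that descend to the local quotients.

**Every harmonic 1-form $\alpha$ on $M$ is basic.** Indeed, $\mathcal L_\xi\alpha=d(\alpha(\xi))$ is coclosed because $\xi$ is Killing. Hence $\alpha(\xi)$ is constant. The constant is zero because
$$\alpha(\xi)\,\eta\wedge(d\eta)^n=\alpha\wedge(d\eta)^n$$
is exact.

Fix $\pi$ and $a$, allowing $a=0$. Let $E\to M$ be the flat Hilbert bundle defined by $\pi$. Let $\alpha$ be the real harmonic form representing $a$, and write $\alpha=dh$ on $X$. On smooth $E$-valued forms put
$$D=d+\alpha\wedge .$$

The first cohomology of $D$ is $H^1(\Gamma;e^a\pi)$. To see this, multiply by $e^h$, which turns $D$ into $d$ acting on $e^a\pi$-equivariant forms on $X$. A primitive of a closed equivariant 1-form is equivariant for an affine action with linear part $e^a\pi$. Conversely, a partition of unity gives a smooth equivariant map for every such action.

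**Lemma 4.** *Suppose that for some $c>0$,*
$$\|Df\|_{L^2}\ge c\|f\|_{L^2}\quad\text{for all smooth sections $f$ of $E$.}\tag{1}$$
*Then $L=D^*D$ is bijective on smooth sections and on basic sections. Every class in $H^1(\Gamma;e^a\pi)$ has a unique representative $\beta$ with $D^*\beta=0$, and this $\beta$ is basic.*

*Condition (1) always holds if $a\neq0$.*

*Proof.* Since $d^*\alpha=0$, we have $L=d^*d+|\alpha|^2$. If $\alpha\neq0$, this operator has positive first eigenvalue on scalar functions on $M$. Kato's inequality $|d|f||\le|df|$ then gives (1).

Given (1), the Lax–Milgram theorem and elliptic regularity show that $L$ is bijective on smooth sections. Infinite rank causes no difficulty. In a flat trivialization $L$ is a scalar operator, so one applies the scalar Sobolev estimates to each coordinate in an orthonormal basis and sums the squares.

The operator $\mathcal L_\xi$ commutes with $D$ and $D^*$. Hence $L$ is also bijective on basic sections.

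The unique $D^*$-closed representative of $[\beta_0]$ is $\beta=\beta_0-DL^{-1}D^*\beta_0$. Since $\alpha(\xi)=0$, Cartan's formula gives $\mathcal L_\xi\beta=D(\beta(\xi))$. Therefore
$$L(\beta(\xi))=\mathcal L_\xi D^*\beta=0.$$
So $\beta(\xi)=0$ and $\mathcal L_\xi\beta=0$. ∎

### The Kähler identities

On basic forms we use the operators $\partial,\bar\partial,\Lambda$ and the formal adjoints of the local Kähler quotients. These are also adjoints for the $L^2$ product of basic forms on $M$. The reason is that
$$\int_M\eta\wedge d\sigma=\int_M d\eta\wedge\sigma=0$$
for every basic scalar $(2n-1)$-form $\sigma$. In particular, the two meanings of $D^*$ agree on basic 1-forms.

For an operator $\delta$ write $\Delta_\delta=\delta\delta^*+\delta^*\delta$. Integration shows that a basic form is killed by $\Delta_\delta$ exactly when it is killed by $\delta$ and $\delta^*$.

The Kähler identities $\partial^*=i[\Lambda,\bar\partial]$ and $\bar\partial^*=-i[\Lambda,\partial]$ are local, so they hold on basic $E$-valued forms. Thus $\Delta_d=2\Delta_{\bar\partial}$ preserves types, and we obtain:

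> **(J)** If a basic 1-form $\beta$ is closed and coclosed, so are $\beta^{1,0}$, $\beta^{0,1}$ and $J\beta=i(\beta^{0,1}-\beta^{1,0})$.

In particular, $\theta=\alpha^{1,0}$ is closed. Write $D=D'+D''$, where
$$D'=\partial+\bar\theta\wedge,\qquad D''=\bar\partial+\theta\wedge .$$
These operators square to zero and anticommute. The principal symbols of the Kähler identities are the pointwise identities
$$(\bar\theta\wedge)^*=i[\Lambda,\theta\wedge],\qquad(\theta\wedge)^*=-i[\Lambda,\bar\theta\wedge].$$
Adding them to the Kähler identities gives $D'^*=i[\Lambda,D'']$ and $D''^*=-i[\Lambda,D']$. The formal computation that proves $\Delta_d=2\Delta_{\bar\partial}$ therefore gives, as in [Si],
$$\Delta_D=2\Delta_{D''}\quad\text{on basic $E$-valued forms.}\tag{2}$$

## 3. Ends: proof of Theorem A(1)

We use three general facts.

- A finitely generated group with more than one end either contains $\mathbb Z$ with finite index or has infinitely many ends (Hopf, Freudenthal).
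- In the second case it contains a nonabelian free group, by Stallings's theorem [St], so it is nonamenable.
- If the fundamental group of a closed manifold is nonamenable, then $\|df\|_{L^2}\ge c\|f\|_{L^2}$ for some $c>0$ and all $W^{1,2}$ functions on the universal cover (Brooks [Br]).

If $\mathbb Z$ has finite index in $\Gamma$, some finite cover of $M$ has $b_1=1$. This is impossible: by (J), a nonzero real harmonic 1-form $\alpha$ gives a second one, $J\alpha$, orthogonal to it.

Suppose now that $\Gamma$ has infinitely many ends. Take $a=0$ and let $\pi$ be the regular representation on $\ell^2(\Gamma)$. Smooth $E$-valued forms are then the smooth forms on $X$ whose covariant derivatives of all orders $\geq0$ lie in $L^2$. They tend to zero at infinity by the local Sobolev inequality. Brooks's inequality is condition (1).

Choose a smooth function $\chi:X\to\mathbb R$ that takes only the values $0$ and $1$ outside a compact set, and takes each on an unbounded set. Then $d\chi$ has compact support. By Lemma 4 there is a function $f$, tending to zero at infinity, such that $u=\chi-f$ has basic, coclosed differential. By uniqueness, $f$ is real. By (J), the form $J\,du$ is closed. Since $X$ is simply connected, $J\,du=dv$ for a real function $v$.

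Every level set $u^{-1}(r)$ with $0<r<1$ is nonempty and compact. Choose a regular value $r$ by Sard's theorem. At a maximum point of $v$ on $u^{-1}(r)$, the covector $dv$ is a multiple of $du$. But there $dv=J\,du$ is nonzero and orthogonal to $du$, a contradiction.

So $\Gamma$ has at most one end. A nontrivial free product has more than one. ∎

## 4. Proofs of Propositions 1 and 2

### Proof of Proposition 1

By Lemma 4 and (2), there is a basic 1-form $\beta\ne0$ with $D''\beta=0$ and $D''^*\beta=0$.

Let $D_t$ and $D_t''=\bar\partial+t\theta\wedge$ be the operators attached to $ta$. Let $T$ multiply forms of type $(p,q)$ by $t^p$. Then $T$ is invertible and $D_t''T=TD''$.

On basic sections, $2D_t''^*D_t''=D_t^*D_t$ is bijective by (2) and Lemma 4. So there is a basic section $f$ such that
$$\gamma=T\beta-D_t''f=T(\beta-D''f)$$
satisfies $D_t''^*\gamma=0$. We also have $D_t''\gamma=0$. Moreover $\gamma\neq0$, because $\beta$ is orthogonal to $D''f$.

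By (2), $D_t\gamma=0$ and $D_t^*\gamma=0$. By the uniqueness in Lemma 4, $\gamma$ represents a nonzero class in $H^1(\Gamma;e^{ta}\pi)$. ∎

### Proof of Proposition 2

Fix a finite presentation of $G$. Let $S$ consist of the generators and their inverses, and put $K=\ker a$.

**Claim.** *After possibly replacing $a$ by $-a$, there is $R>0$ such that every element of $K$ is represented by a word in $S$ whose prefixes all satisfy $a\ge-R$.*

Let $Y$ be the cover of the presentation complex with fundamental group $K$. Its vertex set is $a(G)\subset\mathbb R$. Let $Y^+$, $Y^-$ and $Y^0=Y^+\cap Y^-$ be the full subcomplexes on the vertices in $[-R,\infty)$, $(-\infty,R]$ and $[-R,R]$ respectively. Take $R\geq\max_S|a|$ so large that $Y=Y^+\cup Y^-$. This is possible because there are finitely many relators.

All three subcomplexes are connected. To join $0$ to a vertex $r$, write $r$ as a sum of numbers $a(s)$ and reorder the terms. While terms of both signs remain, add a positive one if the partial sum is $\le0$ and a negative one otherwise. This keeps the sum in $[-R,R]$, and the remaining terms lead monotonically to $r$.

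By van Kampen's theorem, $K=K^+*_{K^0}K^-$, where $K^\bullet$ is the image of $\pi_1(Y^\bullet,0)$ in $K$. An amalgam in which both indices are at least $3$ contains a nonabelian free group. So, changing the sign of $a$ if necessary, $[K^-:K^0]\le2$. Then $K$ is generated by $K^+$ and one more element. Enlarge $R$ until $Y^+$ contains a loop representing that element. Now $K=K^+$, which proves the claim.

Choose $x\in G$ with $a(x)>R$. For $s\in S$, apply the claim to $x^{-1}sxs^{-1}\in K$ and append the letter $s$. This gives a word for $x^{-1}sx$ whose proper prefixes satisfy $a\ge-R$. Let $l$ bound the lengths of these finitely many words.

Let $t>0$, and let $b$ be a cocycle for $\rho=e^{-ta}\pi$. Since $\|\rho(x)\|<1$, the operator $1-\rho(x)$ is invertible. After subtracting a coboundary, we may therefore assume $b(x)=0$. Put $m=\max_{s\in S}\|b(s)\|$. The identity $b(gg')=b(g)+\rho(g)b(g')$ gives
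$$e^{ta(x)}\|b(s)\|=\|b(x^{-1}sx)\|\le l\,e^{tR}\,m\qquad(s\in S).$$
If $e^{t(a(x)-R)}>l$, this forces $m=0$, so $b=0$. ∎

## 5. Proof of Proposition 3

Let $G$ be as in the proposition. The hypothesis passes to quotients and to finite-index subgroups. We use induction on the derived length. After passing to a finite-index subgroup, we may then assume that $G$ has an abelian normal subgroup $A$ with $Q=G/A$ nilpotent.

Write $A$ additively, with $Q$ acting by conjugation. Since $Q$ is finitely presented, $A$ is generated as a $Q$-module by a finite set $W$.

Let $\mathcal C$ be the set of functions $\psi:A\to[0,\infty)$ such that
$$\psi(v-w)=\|F(v)-F(w)\|^2$$
for some map $F$ from $A$ to a real Hilbert space. By Schoenberg's criterion [BHV, Appendix C], these are the even functions with $\psi(0)=0$ such that $\sum c_ic_j\psi(v_i-v_j)\le0$ whenever $\sum c_i=0$. Thus $\mathcal C$ is a $Q$-invariant convex cone, closed under pointwise limits. For $\psi\in\mathcal C$, the function $\sqrt\psi$ is subadditive.

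Given any finite symmetric generating set $S\ni1$ of $Q$, put
$$P\psi=\frac1{|S|}\sum_{s\in S}\psi\circ s,\qquad \ell(\psi)=\sum_{w\in W}\psi(w).$$
If $\psi\in\mathcal C$ and $P\psi\le\lambda\psi$ pointwise, then
$$\psi\circ q\le(\lambda|S|)^{|q|}\,\psi,\qquad \psi(v)\le C_v\,\ell(\psi).\tag{3}$$
Here $|q|$ is word length, and $C_v$ is independent of $\psi$. The first inequality follows by induction on $|q|$. The second follows from the first and subadditivity, since $v$ is a sum of elements $\pm qw$ with $w\in W$.

**Lemma 5.** *No nonzero $\psi\in\mathcal C$ satisfies $P\psi=\lambda\psi$ with $\lambda>1$.*

*Proof.* Suppose one does. By (3), the convex set
$$\mathcal K=\{\psi\in\mathcal C:\ P\psi=\lambda\psi,\ \ell(\psi)=1\}$$
is nonempty and compact.

*Step 1: some $\psi\in\mathcal K$ is rescaled by every element of $Q$.* Let $Q=Q_1\supset Q_2\supset\cdots$ be the lower central series. Let $j$ be minimal such that $\mathcal K$ has $Q_j$-invariant elements. Since $\lambda\ne1$, we have $j\ge2$. By the Krein–Milman theorem, the set of these elements has an extreme point $\psi$.

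Let $z\in Q_{j-1}$ have length $k$. Expanding $P^k$ gives
$$\lambda^k\psi=|S|^{-k}\,\psi\circ z+\psi',\qquad\psi'\in\mathcal C.$$
Since $z$ is central modulo $Q_j$, the function $\psi\circ z$ is a $Q_j$-invariant solution of the eigenvalue equation. Hence so is $\psi'$. Extremality gives $\psi\circ z=c(z)\psi$, and $c:Q_{j-1}\to\mathbb R_{>0}$ is a homomorphism.

Suppose $j\ge3$, and let $x\in Q$ and $y\in Q_{j-2}$. Modulo $Q_j$ we have $[x,y]^{m^2}=[x^m,y^m]$, and the right side has length $O(m)$. By (3),
$$c([x,y])^{\pm m^2}\le e^{O(m)},$$
so $c([x,y])=1$. Then $\psi$ is $Q_{j-1}$-invariant, contrary to the choice of $j$.

Therefore $j=2$, and $\psi\circ q=e^{2a(q)}\psi$ for a homomorphism $a:Q\to\mathbb R$. Since $\lambda\neq1$, we have $a\ne0$. In particular, $\psi$ is unbounded.

*Step 2: this contradicts (F).* Let $B$ be the Hausdorff completion of $A$ for the distance $\sqrt{\psi(v-w)}$. It is an abelian group, and $q\in Q$ acts on it by an automorphism that multiplies distances by $e^{a(q)}$.

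Choose $x\in Q$ with $a(x)<0$. Then $1-x$ is invertible on $B$, with inverse $\sum_{k\ge0}x^k$. So $H^*(\langle x\rangle;B)=0$ in all degrees. Every subgroup of a nilpotent group is subnormal, so repeated use of the Hochschild–Serre spectral sequence gives $H^*(Q;B)=0$. The exact sequence
$$H^1(G;B)\to\operatorname{Hom}_Q(A,B)\to H^2(Q;B)=0$$
shows that the natural map $A\to B$ extends to a cocycle $b:G\to B$. Thus $G$ acts on $B$ by the similarities $v\mapsto gv+b(g)$, and $A$ acts by its own translations.

By the definition of $\mathcal C$, the space $B$ embeds isometrically in a real Hilbert space. We may assume that its affine span is dense. By polarization, each similarity of $B$ extends uniquely to an affine similarity of the Hilbert space.

By (F), the resulting action of $G$ has a fixed point. Since $A$ acts by isometries, its orbits are bounded. This contradicts the unboundedness of $\psi$. ∎

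We now apply the lemma twice.

**The group $A$ is finitely generated.** Otherwise $A$ is an increasing union of proper subgroups $A_k$. The indicator function $\psi_k$ of $A\setminus A_k$ lies in $\mathcal C$: send the cosets of $A_k$ to orthogonal vectors of length $1/\sqrt2$. Put
$$u_k=\sum_{i\ge0}2^{-i}P^i\psi_k\in\mathcal C\setminus\{0\}.$$
Then $Pu_k=2u_k-2\psi_k\le2u_k$. By (3), $\ell(u_k)>0$, and a subsequence of $u_k/\ell(u_k)$ converges pointwise to some $\psi\in\mathcal C$ with $\ell(\psi)=1$. For each $v$ we have $\psi_k(v)=0$ for all large $k$. Hence $P\psi=2\psi$, contradicting Lemma 5.

**Every eigenvalue of every $x\in Q$ on $A\otimes\mathbb R$ has modulus at most $1$.** Otherwise there is a nonzero real-linear map $f:A\otimes\mathbb R\to\mathbb C$ with $f\circ x=\mu f$ and $|\mu|>1$. Adjoin $x^{\pm m}$ to $S$, with $m$ so large that $P|f|^2\ge2|f|^2$.

Fix a basis of $A\otimes\mathbb R$. The positive semidefinite quadratic forms $\psi$ of trace $1$ with $P\psi\ge2\psi$ form a nonempty compact convex set. The map $\psi\mapsto P\psi/\operatorname{tr}(P\psi)$ preserves this set, so it has a fixed point by Brouwer's theorem. Its restriction to $A$ is a nonzero element of $\mathcal C$ with eigenvalue at least $2$, contradicting Lemma 5.

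**Conclusion.** Let $G_0\supset A$ be the finite-index subgroup of $G$ that acts trivially on the finite groups $A/3A$ and $A_{\rm tors}$. An element of $G_0$ acts on $A/A_{\rm tors}$ as $1+3N$, where $N$ is an integer matrix. The eigenvalues of $N$ have modulus at most $2/3$. So $N^k\to0$, and $N$ is nilpotent because it is integral.

By Kolchin's theorem, a group of unipotent rational matrices is unitriangular in some rational basis. Hence $A$ has a finite $G_0$-invariant filtration with trivial action on the successive quotients. Since $G_0/A$ is nilpotent, so is $G_0$. This proves Proposition 3 and completes the proof of Theorem A. ∎

## 6. Nonpositive transverse curvature

Chen proves the next theorem using a transverse Cartan–Hadamard theorem, the existence of closed Reeb orbits, and the harmonic map theorems of Eells–Sampson and Petit. Only the first is needed, and we include its proof.

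**Theorem B** ([Ch, Theorem 1.6]). *If $M$ has nonpositive transverse sectional curvature, then $\Gamma$ is infinite and is not the fundamental group of a closed manifold of nonpositive sectional curvature.*

*Proof.* Let $\varphi_t$ be the Reeb flow.

*Step 1: Reeb orbits in $X$ tend to infinity.* Fix $p\in X$, let $V=\xi_p^\perp$, and define
$$\Phi:\mathbb R\times V\to X,\qquad\Phi(t,v)=\varphi_t(\exp_pv).$$
The pulled-back metric is $(dt+\sigma)^2+g_V$, where $\sigma$ and $g_V$ are the pullbacks to $V$ of $\eta$ and of the transverse metric.

Since $\xi$ is Killing, the geodesics $r\mapsto\exp_p(rv)$ stay orthogonal to $\xi$. They therefore project to geodesics in the nonpositively curved local quotients. Vary $v$ in a direction $w$, and let $Z(r)$ be the part of the variation field orthogonal to $\xi$. It projects to a Jacobi field, so $|Z(r)|$ is convex. Since $|Z(r)|=r|w|+o(r)$, we get $|Z(1)|\ge|w|$.

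Thus $g_V$ dominates the Euclidean metric. Since $\sigma$ is bounded on bounded subsets of $V$, the pulled-back metric is complete. So $\Phi$ is a covering, hence a diffeomorphism. In particular, $X$ is noncompact and $\Gamma$ is infinite.

*Step 2: some central element $z\neq1$ is killed by every homomorphism $\Gamma\to\mathbb R$.* The isometry group of $M$ is compact. So there are $t_k\to\infty$ with
$$\varepsilon_k=\max_{q\in M}\operatorname{dist}(q,\varphi_{t_k}q)\to0.$$
Once $\varepsilon_k$ is smaller than the injectivity radius of $M$, each $p\in X$ determines a unique $z_k\in\Gamma$ with $\operatorname{dist}(z_kp,\varphi_{t_k}p)\le\varepsilon_k$. This element is locally constant in $p$, hence independent of $p$. It is central because the flow commutes with $\Gamma$. By Step 1, $z_k\ne1$ for large $k$.

Let $a:\Gamma\to\mathbb Z$ have harmonic representative $\alpha$. Since $\alpha(\xi)=0$, we have $|a(z_k)|\le\varepsilon_k\max|\alpha|$. So $a(z_k)=0$ for large $k$. Finitely many such $a$ span $\operatorname{Hom}(\Gamma,\mathbb R)$, so we can take $z=z_k$ with $k$ large.

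*Step 3.* Suppose $\Gamma=\pi_1(M')$, where $M'$ is closed and nonpositively curved. Then $z$ translates a geodesic line $c$ in the universal cover of $M'$. Since $z$ is central, it translates each line $\gamma c$ in the same way, so $\gamma c(t)$ stays at bounded distance from $c(t)$. Hence each $\gamma\in\Gamma$ changes the Busemann function of $c$ by a constant. These constants define a homomorphism $\Gamma\to\mathbb R$ that is nonzero on $z$, contradicting Step 2. ∎
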